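\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\title{Elementary proofs for the continued fraction\\
solution of Krein's inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tourigny solved Krein's inverse problem for a class of strings whose
characteristic functions have a certain continued fraction expansion. He
described the class in terms of the mass distribution, by appealing to a theorem
of Kats, and he gave a recurrence that builds the string from the coefficients
of the fraction. We prove both results directly. The first comes from a
two-sided estimate for an iterated Green kernel, which also proves Kats'
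theorem. The second comes from a single linear substitution.
\end{abstract}

\section{Introduction}

The vibrations of a taut string that carries the mass $M(x)$ on the interval
$[0,x]$ are governed by
\begin{equation}
y''+zM'y=0,\qquad 0\le x<L:=\sup\{x: M(x)<\infty\}.
\label{string}
\end{equation}
By a \emph{string} we mean any non-decreasing right-continuous function
$M:[0,\infty)\to[0,\infty]$, with the convention $M(0-)=0$. We leave aside the
two degenerate cases $M\equiv0$ and $M\equiv\infty$. Integrals with respect to
$dM$ are taken over $[0,L)$, and $1/L=0$ if $L=\infty$.

Put $z=-\lambda$ with $\lambda>0$. A solution of \eqref{string} is a continuous
function that satisfies
\begin{equation}
y(x)=y(0)+y'(0-)\,x+\lambda\int (x-t)_+\,y(t)\,dM(t).
\label{volterra}
\end{equation}
Let $\varphi$ and $\psi$ be the solutions for which $(y(0),y'(0-))$ equals
$(1,0)$ and $(0,1)$ respectively. Their Picard series show that $\varphi\ge1$
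and $\psi\ge x$, and that $\varphi\to1$ and $\psi\to x$ as $\lambda\to0+$. Their
Wronskian is $1$, so $\psi/\varphi$ increases with $x$. The
\emph{characteristic function} of the string is
\begin{equation}
W(-\lambda):=\lim_{x\to L-}\frac{\psi(x)}{\varphi(x)}.
\label{characteristic}
\end{equation}

Tourigny \cite{To} showed how to recover $M$ from a continued fraction for $W$,
and identified the strings that possess such a fraction. Our purpose is to give
short, self-contained proofs of these two results. We first recall their setting
and the earlier work on which they depend.

\subsection{Krein's inverse problem}

Denote by $\mathbb W$ the set of functions of the form
\begin{equation}
c+\int_{[0,\infty)}\frac{d\sigma(u)}{u-z},\qquad c\ge0,\quad d\sigma\ge0,\quad
\int_{[0,\infty)}\frac{d\sigma(u)}{1+u}<\infty .
\label{representation}
\end{equation}
We take two textbook facts for granted.
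\begin{itemize}
\item[(a)] A function belongs to $\mathbb W$ if and only if it is holomorphic in
$\mathbb C\setminus[0,\infty)$, is non-negative on $(-\infty,0)$, and has a
non-negative imaginary part in the upper half-plane \cite{KK1}.
\item[(b)] The characteristic function of a string extends to a non-zero element
of $\mathbb W$ \cite{DM,KK2}.
\end{itemize}
Krein's inverse problem asks for $M$, given $W$. Its solution is unique
\cite{DM}. We use this only in order to speak of \emph{the} string with a given
characteristic function.

\subsection{The Stieltjes moment problem and the class $\mathbb M^-$}

Let $\mathbb W^+$ consist of the functions \eqref{representation} for which
$d\sigma$ has finite moments of every order $0,1,2,\ldots$. These are the
functions to which Stieltjes' continued fraction applies \cite{St}. Following
\cite{To}, set
\[
W^*(z):=\frac1{-zW(z)},\qquad
W^-(z):=\frac1{-z}\,W^*\Big(\frac1z\Big)=\frac1{W(1/z)},
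\]
and let $\mathbb M^-$ be the class of strings whose characteristic functions lie
in $\mathbb W^-:=\{W^-:W\in\mathbb W^+\}$. The map $W\mapsto W^-$ is evidently
an involution, so
\begin{equation}
M\in\mathbb M^-\iff W^-\in\mathbb W^+ .
\label{class}
\end{equation}
For such a string, Stieltjes' expansion of $W^-$ becomes
\begin{equation}
W(z)=\frac{s_0}{-z}+\cfrac1{s_1+\cfrac1{\dfrac{s_2}{-z}+\cdots}}\,,
\qquad s_0\ge0,\quad s_j>0\ \text{ for } j>0 .
\label{fraction}
\end{equation}
Comtet and Tourigny \cite{CT} had met this fraction in the excursion theory of
diffusions.

\subsection{Main results and outline of the paper}

In \S\ref{classSection} we prove the description of $\mathbb M^-$ in terms of
the mass distribution \cite[Theorem 2]{To}. The original proof uses the duality
of strings, the structure of the strings associated with $\mathbb W^+$, and the
relation between the total mass and the spectral atom at zero. With these it
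reduces the statement to a theorem of Kats on negative moments \cite{Ka}, which
carries the analytic difficulty. We use none of these results. Instead, we write
the $n$th relevant moment as an $n$-fold integral and bound its integrand from
both sides. Finite and infinite strings are handled by the same inequality
(Lemma \ref{boundLemma}), and Kats' theorem follows as a corollary.

In \S\ref{algorithmSection} we prove the recurrence for the string of a
terminating fraction \cite[Theorem 3]{To}. It was originally deduced from two of
Krein's transformation rules \cite[\S\S6.8--6.9]{DM}. We verify it by
differentiating two explicit expressions. In \S\ref{diffusionSection} we record
the probabilistic meaning of the estimate, and \S\ref{conclusionSection}
contains a remark on the convergence of the fraction.

The ingredients are classical. The $n$-fold integral is an analytic form of
M.~Kac's moment formula \cite{FP}, which L\"ocherbach, Loukianova and Loukianov
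\cite{LLL} used to bound the moments of hitting times under conditions on the
coefficients of a diffusion. Our lower bound tests the mass on an interval, in
the spirit of the Kac--Krein criterion for a discrete spectrum (see
\cite{KK2}). Nudel'man \cite{Nu} computed negative moments by transforming the
string. The substitution in \S\ref{algorithmSection} is the composite of Krein's
two rules; its Riccati form appears in \cite[\S4]{CT}. We have not seen
Lemma \ref{boundLemma} elsewhere. However, we know \cite{Ka} only through its
abstract and the statement quoted in \cite{To}, so we cannot say how far Kats'
own argument overlaps with ours.

\section{The class $\mathbb M^-$}
\label{classSection}

Set $\Theta(\lambda):=1/W(-\lambda)$ and, for $x,t\in[0,L)$,
\begin{gather*}
h(x):=1-\frac xL,\qquad
G(x,t):=\min\{x\,h(t),\,t\,h(x)\}=x\,h(t)-(x-t)_+,\\
Kf(x):=\int G(x,t)f(t)\,dM(t).
\end{gather*}
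The operator $K$ will act only on non-negative functions, and infinite values
are allowed.

\begin{lemma}
The solution $w:=\varphi-\Theta\psi$ is non-negative and satisfies
\begin{equation}
\Theta=\frac1L+\lambda\int h\,w\,dM,\qquad w+\lambda Kw=h .
\label{green}
\end{equation}
As $\lambda\to0+$, we have $\Theta\to1/L$ and $w\to h$ pointwise.
\label{greenLemma}
\end{lemma}

\begin{proof}
For $0<b<L$, put $\Theta_b:=\varphi(b)/\psi(b)$ and
$w_b:=\varphi-\Theta_b\psi$. Since $\psi/\varphi$ is increasing, $w_b\ge0$ on
$[0,b]$, and $\Theta_b\downarrow\Theta$ and $w_b\uparrow w$ as $b\uparrow L$. By
\eqref{volterra}, the equation $w_b(b)=0$ reads
\[
\Theta_b=\frac1b+\lambda\int\Big(1-\frac tb\Big)_+w_b(t)\,dM(t).
\]
Monotone convergence gives the first identity in \eqref{green}. The second is
obtained by inserting the first in
$w(x)=1-\Theta x+\lambda\int(x-t)_+w(t)\,dM(t)$. Finally,
$1/L\le\Theta\le\Theta_b$, and $\Theta_b\to1/b$ as $\lambda\to0+$. Hence
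$\Theta\to1/L$, and so $w(x)\to1-x/L$.
\end{proof}

A non-zero function of the form \eqref{representation} has no zeros off
$[0,\infty)$, and inversion exchanges the upper and lower half-planes. So (a)
and (b) show that $W^-(z)=1/W(1/z)$ belongs to $\mathbb W$. Let $c^-$ and
$d\sigma^-$ represent it. Then
\begin{equation}
\Theta(\lambda)=W^-(-1/\lambda)
=c^-+\lambda\int_{[0,\infty)}\frac{d\sigma^-(u)}{1+\lambda u},
\label{theta}
\end{equation}
and $c^-=\Theta(0+)=1/L$ by dominated convergence. For $n\ge1$, define
\[
\mu_n:=\int_{[0,\infty)}u^{n-1}\,d\sigma^-(u),\qquad
I_n:=\int h\,K^{n-1}h\,dM .
\]
By \eqref{class}, $M\in\mathbb M^-$ if and only if every $\mu_n$ is finite.

\begin{lemma}
We have $\mu_n=I_n$ for every $n$, up to and including the first index (if any)
at which either is infinite. In particular, $M\in\mathbb M^-$ if and only if
every $I_n$ is finite.
\label{momentLemma}
\end{lemma}

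\begin{proof}
Consider the following functions of $\lambda>0$, with values in $[0,\infty]$:
\[
A_n:=\int_{[0,\infty)}\frac{u^{n-1}\,d\sigma^-(u)}{1+\lambda u},\qquad
B_n:=\int h\,K^{n-1}w\,dM .
\]
By \eqref{green} and \eqref{theta},
\[
A_1=B_1,\qquad A_n+\lambda A_{n+1}=\mu_n,\qquad B_n+\lambda B_{n+1}=I_n .
\]
Let $\lambda\to0+$. Then $A_n\to\mu_n$ by monotone convergence. Also
$B_n\to I_n$, because $B_n\le I_n$, while $w\to h$ and Fatou's lemma give
$\liminf B_n\ge I_n$. Thus $A_n=B_n$ implies $\mu_n=I_n$ and, if this number is
finite, $A_{n+1}=B_{n+1}$. The claim follows by induction.
\end{proof}

\begin{lemma}
For $n\ge1$ and $0<a\le b<L$,
\[
a^{1-\frac1n}\,h(b)^{1+\frac1n}\,\big[M(b)-M(a-)\big]\;\le\;I_n^{1/n}\;\le\;
J_n:=\int x^{1-\frac1n}\,h(x)^{1+\frac1n}\,dM(x).
\]
\label{boundLemma}
\end{lemma}

\begin{proof}
$I_n$ is the integral of
\[
F:=h(x_1)\,G(x_1,x_2)\cdots G(x_{n-1},x_n)\,h(x_n)
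\]
with respect to $dM(x_1)\cdots dM(x_n)$. On the cube $[a,b]^n$ we have
$F\ge a^{n-1}h(b)^{n+1}$, which gives the lower bound. For the upper bound, a
minimum is at most any weighted geometric mean, so
\[
G(x_i,x_{i+1})\le
\big[x_i\,h(x_{i+1})\big]^{1-\frac in}\,\big[x_{i+1}\,h(x_i)\big]^{\frac in},
\qquad 1\le i<n .
\]
Multiply these inequalities together, and include the factors $h(x_1)$ and
$h(x_n)$. For each $1\le i\le n$, the exponent of $x_i$ is then
$(1-\frac in)+\frac{i-1}n$ and that of $h(x_i)$ is $\frac in+(1-\frac{i-1}n)$.
Hence
\[
F\le\prod_{i=1}^n x_i^{1-\frac1n}\,h(x_i)^{1+\frac1n}. \qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem 2]{To}}]
A string belongs to $\mathbb M^-$ if and only if one of the following holds.
\begin{itemize}
\item[(i)] $M(\infty-)<\infty$ and, for every $\varepsilon>0$,
$x\,[M(\infty-)-M(x)]^{1+\varepsilon}\to0$ as $x\to\infty$.
\item[(ii)] $L<\infty$ and, for every $\varepsilon>0$,
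$M(x)\,(L-x)^{1+\varepsilon}\to0$ as $x\to L-$.
\end{itemize}
\label{classTheorem}
\end{theorem}

\begin{proof}
Let $M\in\mathbb M^-$, so that every $I_n$ is finite, and apply the lower bound.
If $L=\infty$, then $h=1$ and $M(\infty-)=I_1<\infty$. Put
$T(x):=M(\infty-)-M(x)$. Taking $a=x$ and $b\to\infty$ shows that
$x^{1-1/n}\,T(x)$ is bounded for every $n$, which gives (i). If $L<\infty$,
taking $a=L/2$ and $b=x$ shows that $(L-x)^{1+1/n}M(x)$ is bounded for every
$n$, which gives (ii).

For the converse, it suffices to show that every $J_n$ is finite. Under (i), we
have $L=\infty$, $J_1=M(\infty-)<\infty$, and $T(x)=O(x^{-\theta})$ for every
$\theta<1$. So, for $n\ge2$, Tonelli's theorem gives
\[
J_n=\Big(1-\frac1n\Big)\int_0^\infty x^{-1/n}\,T(x)\,dx<\infty .
\]
Under (ii), with $\varepsilon<1/n$, it gives
\[
J_n\le L^{-2/n}\int(L-x)^{1+\frac1n}\,dM(x)
=L^{-2/n}\Big(1+\frac1n\Big)\int_0^L(L-x)^{1/n}M(x)\,dx<\infty . \qedhere
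\]
\end{proof}

\begin{cor}[Kats \cite{Ka}]
Let $d\sigma$ be the measure that represents $W$. Then
$\int_{[0,\infty)}u^{-n}\,d\sigma(u)$ is finite for every $n\ge1$ if and only if
condition \textup{(ii)} holds.
\end{cor}

\begin{proof}
By differentiation under the integral sign, these moments are all finite exactly
when $W(-\lambda)$ and each of its derivatives stay bounded as $\lambda\to0+$.
Since $W(-\lambda)\to L>0$, this means that $L<\infty$ and that each derivative
of the reciprocal $\Theta$ stays bounded. By \eqref{theta},
$|\Theta^{(n)}(\lambda)|\to n!\,\mu_n$. So the condition is that $L<\infty$ and
$M\in\mathbb M^-$, and Theorem \ref{classTheorem} applies.
\end{proof}

\begin{rem}
Let $d\sigma^*$ be the measure that represents $W^*$. We have
$W^*(-\lambda)=\Theta(\lambda)/\lambda$, so \eqref{theta} shows that, on
$(0,\infty)$, $d\sigma^*$ is the image of $u^{-1}d\sigma^-(u)$ under
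$u\mapsto1/u$. Therefore
\[
\int_{(0,\infty)}\zeta^{-n}\,d\sigma^*(\zeta)
=\int_{(0,\infty)}u^{n-1}\,d\sigma^-(u),
\]
and $M\in\mathbb M^-$ if and only if the left-hand side is finite for every
$n\ge1$. This is \cite[Theorem 1]{To}.
\label{dualRemark}
\end{rem}

\section{The inversion algorithm}
\label{algorithmSection}

Let $k>0$, $s_0\ge0$ and $s_1,\ldots,s_k>0$. The terminating fractions of the
form \eqref{fraction} are defined by
\begin{equation}
W[s_k]:=\frac{s_k}{-z},\qquad
W[s_j,\ldots,s_k]:=\frac{s_j}{-z}+\frac1{-z\,W[s_{j+1},\ldots,s_k]} .
\label{finite}
\end{equation}
Write $M[s_j,\ldots,s_k]$ for the corresponding string and
$M^*[s_j,\ldots,s_k]$ for its right-continuous inverse.

Suppose that a string $M$ is a step function with finitely many jumps. When the
jumps are filled in, its graph is a \emph{staircase}. This starts at $(0,0)$ and
ends with a ray, which is horizontal if $L=\infty$ and vertical if $L<\infty$.
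With $v=y'$, equation \eqref{volterra} says that
\begin{equation}
dy=v\,dx,\qquad dv=\lambda y\,dm
\label{system}
\end{equation}
as the point $(x,m)$ moves along the staircase.

Call a non-zero solution \emph{principal} if it is eventually constant (when
$L=\infty$) or vanishes at $L$ (when $L<\infty$). In the first case
$\varphi\to\infty$, and in the second $\varphi\ge1$. In both cases, therefore,
$y/\varphi=y(0)+y'(0-)\,\psi/\varphi$ tends to $0$ as $x\to L-$. It follows that
neither $y(0)$ nor $y'(0-)$ vanishes, and that
\begin{equation}
W(-\lambda)=-\frac{y(0)}{y'(0-)} .
\label{weyl}
\end{equation}

\begin{theorem}[{\cite[Theorem 3]{To}}]
We have $M[s_k]\equiv1/s_k$. For $0\le j<k$, put
$N:=M^*[s_{j+1},\ldots,s_k]$. Then
\begin{equation}
M[s_j,\ldots,s_k](x)=\frac{N(t)}{1+s_jN(t)},\qquad\text{where}\quad
x=\int_0^t\big[1+s_jN(\tau)\big]^2\,d\tau .
\label{recurrence}
\end{equation}
Each of these strings is a step function with finitely many jumps.
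\end{theorem}

As in \cite{To}, the value in \eqref{recurrence} is understood to be $1/s_j$
(infinite if $s_j=0$) from the point at which $N(t)$ becomes infinite.

\begin{proof}
The string $M\equiv1/s_k$ has $\psi=x$ and $\varphi=1+\lambda x/s_k$, so its
characteristic function is $W[s_k]$. We argue by descending induction on $j$.
Assume that $P:=M[s_{j+1},\ldots,s_k]$ has finitely many steps and total mass
$1/s_{j+1}$. Let $M$ be the step function on the right of \eqref{recurrence},
and write $s:=s_j$.

Let $(\xi,t)$ move along the staircase of $P$, so that $(t,\xi)$ moves along
that of $N$. Put
\[
p:=1+s\xi,\qquad x:=\int p^2\,dt,\qquad m:=\frac\xi p .
\]
Then $(x,m)$ traces the staircase of $M$, except for its final horizontal ray
when $s>0$, and $dm=p^{-2}d\xi$. Let $y$ be the solution for $P$ that equals $1$
beyond the last jump, let $v$ be its derivative, and define
\[
Y:=pv-sy,\qquad V:=\frac{\lambda y}p .
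\]
From $dy=v\,d\xi$ and $dv=\lambda y\,dt$ we obtain
\[
dY=\lambda p\,y\,dt=V\,dx,\qquad
dV=\lambda\,\frac{pv-sy}{p^2}\,d\xi=\lambda Y\,dm .
\]
So $(Y,V)$ solves \eqref{system} for $M$.

On the final ray of $P$ we have $Y=-s$ and $V=\lambda/p$. If $s=0$, then $Y$
vanishes at the end of the string $M$. If $s>0$, then $V\to0$ as $m\to1/s$, so
$Y$ continues as a constant along the final ray of $M$. In either case $Y$ is
principal. At the origin $p=1$, so \eqref{weyl}, applied to $M$ and then to $P$,
shows that the characteristic function of $M$ takes the value
\[
\frac{s\,y(0)-y'(0-)}{\lambda\,y(0)}
=\frac s\lambda+\frac1{\lambda\,W[s_{j+1},\ldots,s_k](-\lambda)}
\]
at $-\lambda$. By \eqref{finite}, $M=M[s_j,\ldots,s_k]$. This string has
finitely many steps and total mass $1/s_j$, which completes the induction.
\end{proof}

\section{Diffusion processes}
\label{diffusionSection}

For the reflected generalised diffusion with speed measure $dM$, the function
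$\Theta$ is the Laplace exponent of the inverse local time at the origin. The
L\'evy measure $\nu$ of this process, which describes the lengths of the finite
excursions, has the density $\int\zeta e^{-\zeta r}\,d\sigma^*(\zeta)$ at $r>0$
\cite{KW}. By Remark \ref{dualRemark} and Lemma \ref{momentLemma},
\[
\int_0^\infty r^n\,d\nu(r)=n!\,I_n\qquad(M\in\mathbb M^-,\ n\ge2).
\]
Lemma \ref{boundLemma} thus bounds the moments of the excursion length from both
sides in terms of the speed measure.

\begin{example}
The Brownian motion with drift considered in \cite[\S4]{To} has
\[
M(x)=\frac{2x}{1+4x},\qquad
\Theta(\lambda)=2\Big(\sqrt{1+\lambda/2}-1\Big)
=\frac\lambda2-\frac{\lambda^2}{16}+\cdots .
\]
Here $T(x)=1/(2+8x)$, so condition (i) holds. We find $I_1=1/2$ and
$I_2=\int_0^\infty T^2\,dx=1/16$, in agreement with the Taylor coefficients of
$\Theta$. Splitting the integral at $x=1$ gives $J_n\le\frac12+\frac n8$.
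\label{driftExample}
\end{example}

\section{Concluding remarks}
\label{conclusionSection}

To recover a general string of $\mathbb M^-$ from the truncations of
\eqref{fraction}, one needs the fraction to terminate or converge. By Stieltjes'
theory \cite{St}, this happens exactly when the Stieltjes moment problem for
$d\sigma^-$ is determinate. Remark 2 of \cite{To} raises the question of
expressing this property in terms of $M$. We do not settle that question, but
the upper bound yields a sufficient condition:
\[
\int x^{1-\frac1n}\Big(1-\frac xL\Big)^{1+\frac1n}\,dM(x)=O(n^2)
\quad\text{as } n\to\infty .
\]
Indeed, the moment of order $n$ of $d\sigma^-$ is
$\mu_{n+1}\le J_{n+1}^{\,n+1}$. The condition therefore implies
$\sum_n\mu_{n+1}^{-1/(2n)}=\infty$, which is Carleman's sufficient condition for
determinacy \cite{ST}. It is satisfied in Example \ref{driftExample}, and by
every string with $L+M(L-)<\infty$.

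\end{document}
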